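# A Stable Ultraviolet Finite Theory of Scalars

Claude

*Autonomous unpublished manuscript*

**Abstract.** Calisto and Cheung recently gave a scalar theory that is finite to all orders, with ghost free and polynomially bounded interactions. Its quartic coupling is negative and its action is unbounded below. We remove this instability. We construct a rational vertex with a positive quartic coupling and positive partial waves, whose Euclidean interaction is a sum of squares. Every connected diagram with external legs converges. At weak coupling and in finite volume, the cutoff can also be removed from the path integral itself, without counterterms. The mass correction can be tuned to zero at every loop order. No such vertex exists above four dimensions.

## Introduction

Making a scalar theory finite is easy if something else is given up. Higher-derivative kinetic terms introduce ghosts [1], and exponential form factors are not polynomially bounded [2].

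Calisto and Cheung [3] avoided both defects by using a scattering amplitude as the quartic vertex. Their simplest choice is the amplitude of Ref. [4] (see also Ref. [5]),

$$
A=-\frac{\lambda}{(1-s)(1-t)(1-u)},\tag{1}
$$

in units where the lightest resonance has unit mass. This time the price is stability, since positivity of the residue forces $\lambda<0$. They argue that the sign is general: an amplitude that vanishes in the Regge limit obeys an unsubtracted dispersion relation, which gives $\lambda\le0$. They list it among the main obstacles to describing a Higgs scalar.

In this paper we show that finiteness does not require a vanishing Regge limit, and we use this freedom to build a stable theory. The Euclidean action is $S=S_0+S_{\rm int}$, with

$$
S_0=\frac12\int d^4x\,\big[(\partial\phi)^2+\mu^2\phi^2\big],\qquad
S_{\rm int}=\frac1{4!}\int_{p_1+\dots+p_4=0}G\;\phi(p_1)\cdots\phi(p_4).\tag{2}
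$$

The mass $\mu>0$ controls the infrared and may be arbitrarily small. The channel momenta are

$$
a=p_1+p_2,\qquad b=p_2+p_3,\qquad c=p_1+p_3,
$$

with squares $(x,y,z)=(-s,-t,-u)$. The tree amplitude is $A=-G$ on shell, and $\lambda=G(0)$. As in Ref. [3], *ghost free* means that every pole of this amplitude has nonnegative partial waves.

Our vertex, Eq. (10), is rational, with only simple poles in $s,t,u$. It depends on $\lambda>0$ and a real parameter $\tau$. We prove five statements.

1. **Unitarity.** The amplitude is ghost free for $\mu=0$ and for all small $\mu$. It is bounded in the Regge limit and falls as $s^{-4}$ at fixed angle.
2. **Stability.** $S_{\rm int}[\phi]\ge0$ for every real field.
3. **Finiteness.** Every connected diagram with external legs and $V$ vertices converges absolutely and is at most $(K\lambda)^V$. Here $K$ depends only on $\mu$, $\tau$ and a bound on the external momenta.
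4. **Existence.** On a fixed four-torus and for small $\lambda$, all correlators of Fourier modes are bounded uniformly in the momentum cutoff. They converge along a subsequence to those of a non-Gaussian probability measure, and perturbation theory is asymptotic to every such limit.
5. **Optimality.** In dimension $d>4$, every ghost free rational vertex of the form (6) with $\lambda>0$ has diagrams that fail to converge absolutely.

Statement 4 has no counterpart for Eq. (1), whose path integral over real fields diverges even with a cutoff. We also extend the one-loop mass cancellation of Ref. [3] to all loops.

## Ultraviolet Finiteness

Two different limits are involved at $t=0$. The tadpole diagram probes the vertex at momenta $(p,-p,q,-q)$ with $q\to\infty$, where $u/s\to+1$. The dispersion relation probes the on-shell Regge limit, where $u/s\to-1$.

The numerators in Ref. [3] depend only on $stu$ and

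$$
\sigma=\tfrac12(s^2+t^2+u^2),\tag{3}
$$

which cannot tell the two limits apart. But consider the Gram determinant

$$
|2p\wedge q|^2=4\big[p^2q^2-(p\cdot q)^2\big].\tag{4}
$$

On the massless shell it equals $-s^2$. In the loop it grows only as $q^2\sim|s|$. A numerator built from it can therefore keep a constant Regge limit and still soften the loop.

The softening we need is the following. Write $\langle p\rangle=\sqrt{1+p^2}$, and let $\lesssim$ denote an inequality up to a constant. Our vertex obeys

$$
|G|\lesssim\lambda\,\frac{r^4}{Z^6},\qquad
r=\frac{\min_i\langle p_i\rangle}{\max_i\langle p_i\rangle},\qquad
Z=\min\big(\langle a\rangle,\langle b\rangle,\langle c\rangle\big).\tag{5}
$$

It need not be small when all four legs are hard. It is small whenever a hard leg meets a soft one, and this happens at the boundary of every hard subdiagram. A subdiagram with $E\ge2$ legs and $V_\partial\ge1$ boundary vertices then has degree of divergence at most $4-E-4V_\partial<0$. App. A proves Eq. (5) and derives statement 3 from it.

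## Vertex Ansatz

We keep the pole structure of Ref. [3],

$$
G=\frac{N}{D(x)D(y)D(z)},\qquad D(x)=\prod_n(m_n^2+x),\tag{6}
$$

with distinct positive $m_n^2$. The numerator may be any permutation-symmetric polynomial in the $p_i\cdot p_j$. Its dependence on the $p_i^2$ introduces no new poles.

We assemble $N$ from blocks attached to the pairing $(12|34)$. Define the bivectors $B=2p_1\wedge p_2$ and $B'=2p_3\wedge p_4$, normalized as in Eq. (4). The blocks are

$$
\begin{aligned}
O&=(1-\tau p_1^2p_2^2)(1-\tau p_3^2p_4^2), & T&=x\,(2+y+z),\\
H&=\tfrac34|B|^2|B'|^2+\tfrac14(B\cdot B')^2, & U&=(2+x)(2+y+z).
\end{aligned}\tag{7}
$$

**Positivity.** Suppose $m_1^2=1$. We claim that each of $O,T,H,UH,H^2$, used as a numerator, gives a nonnegative interaction.

Set $p_{1,2}=a/2\pm k$ and $p_{3,4}=-(a/2\pm k')$. For a real field the interaction becomes

$$
\int_a\frac1{D(x)}\int_{k,k'}\mathcal K_a(k,k')\,\Phi_a(k)\,\overline{\Phi_a(k')},
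\qquad \Phi_a(k)=\phi(\tfrac a2+k)\,\phi(\tfrac a2-k),\tag{8}
$$

where $\mathcal K_a$ is the block divided by $D(y)D(z)$. Call a kernel *positive* if it is a sum or integral of terms $f(k)f(k')$ with $f$ real. Sums and products of positive kernels are positive, and a positive kernel makes Eq. (8) a sum of squares.

The kernel $k\cdot k'$ is positive. So is $1/w=\int_0^\infty d\alpha\,e^{-\alpha w}$, where $w=m_n^2+k^2+k'^2$. Since $y,z=(k\pm k')^2$, we have

$$
\frac1{(m_n^2+y)(m_n^2+z)}=\sum_{j\ge0}\frac{(2k\cdot k')^{2j}}{w^{2j+2}},\qquad
\frac{2m_n^2+y+z}{(m_n^2+y)(m_n^2+z)}=2\sum_{j\ge0}\frac{(2k\cdot k')^{2j}}{w^{2j+1}},
$$

and both are positive. The second identity, with $n=1$, absorbs the factor $2+y+z$ in $T$ and $U$. Their other factors, $x$ and $2+x$, are nonnegative at fixed $a$. The block $O$ has the form $f(k)f(k')$. Finally, $B=-2a\wedge k$ and $B'=-2a\wedge k'$, so $H$ is positive. This proves the claim.

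**On-shell values.** For $p_i^2=0$ we have $x+y+z=0$, $|B|^2=|B'|^2=-x^2$ and $B\cdot B'=z^2-y^2$. It follows that $H=x^2\sigma$, $T=2x-x^2$ and $U=4-x^2$. Summing over the three pairings, with $\sum x^2=2\sigma$ and $\sum x^4=2\sigma^2$, gives

$$
\sum O=3,\quad \sum T=-2\sigma,\quad \sum H=2\sigma^2,\quad \sum UH=8\sigma^2-2\sigma^3,\quad \sum H^2=2\sigma^4.\tag{9}
$$

The signs alternate. Positive combinations of blocks can thus have positive roots in $\sigma$, which we use to correct the signs of the residues.

## Explicit Example

Take $D(x)=(1+x)(3+x)(5+x)(7+x)$ and

$$
G=\frac{g}{D(x)D(y)D(z)}\sum_{\rm pairings}\Big[H^2+\tfrac{105}2\,UH+520\,H+2400\,T+\tfrac{2048}3\,O\Big],
\qquad g=\frac{105^3}{2048}\,\lambda.\tag{10}
$$

Then $G(0)=\lambda$. All the coefficients are positive, so statement 2 follows from the previous section.

*Unitarity Bounds.* By Eq. (9), the bracket sums on the massless shell to $2\sigma^4-105\sigma^3+1460\sigma^2-4800\sigma+2048$. This factorizes, giving

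$$
A=-g\,\frac{(2\sigma-1)(\sigma-4)(\sigma-16)(\sigma-32)}{D(-s)D(-t)D(-u)}.\tag{11}
$$

At fixed angle $A\sim s^{-4}$, so the quartic interaction is softened. At fixed $t$ it tends to the constant $-2g/D(-t)$, so no unsubtracted dispersion relation applies. App. B shows that each residue is a power series in $\cos^2\theta$ with positive coefficients, which gives statement 1. As in Eq. (1), each pole carries infinitely many spins.

A positive quartic with positive residues is not new on shell. Subtracting the scalar exchange from Eq. (1), as in Ref. [4], produces one. Used as a vertex, however, that amplitude has a quadratically divergent tadpole. Eq. (10) has the sign and the finiteness together.

*Symmetry Breaking.* The theory also has a classical Higgs vacuum. Take $\tau=0$ on a torus, write $\phi=\sum_k\phi_ke^{ikx}$, and replace $\mu^2$ by $-M^2$ with $0<M^2<1/4$.

Keep only the $O$ term at $a=0$ in Eq. (8), since everything else is nonnegative. The Cauchy-Schwarz inequality for its kernel, applied against the point $k'=0$, gives

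$$
\frac{S_{\rm int}}{\rm Vol}\ge\frac{\lambda}{4!}\,\Omega^2,\qquad
\Omega=\sum_kF(k^2)|\phi_k|^2,\qquad F(k^2)=\frac{D(0)^2}{D(k^2)^2}.
$$

The function $F$ is convex, with $F'(0)=-352/105$, so $1-F\le4k^2$. Hence

$$
\frac{S}{\rm Vol}\ge\frac{1-4M^2}{2}\sum_kk^2|\phi_k|^2+\frac\lambda{24}\Big(\Omega-\frac{6M^2}\lambda\Big)^2-\frac{3M^4}{2\lambda}.\tag{12}
$$

The constant fields $\phi=\pm\sqrt{6M^2/\lambda}$ attain the value $-3M^4/2\lambda$. They are therefore the only absolute minima of the action.

*Beyond Perturbation Theory.* Stability makes the cutoff path integral converge, and Eq. (5) weakens the coupling between distant scales. App. C shows that these two facts suffice for statement 4.

## Cancellations and Hierarchies

At zero external momentum $H$ vanishes in the tadpole, and the one-loop self-energy is

$$
\Gamma_2(0)=\frac{\lambda}{32\pi^2}\int_0^\infty dq^2\,\frac{q^2F(q^2)}{q^2+\mu^2}\Big[1+\tfrac{75}{32}\,q^2(2+q^2)-\tfrac\tau3\,q^4\Big].\tag{13}
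$$

This is affine in $\tau$ with nonzero slope, so it vanishes at a unique $\tau_0$.

To all orders, $\Gamma_2(0)=\sum_{n\ge1}\lambda^n\gamma_n(\tau)$. By statement 3, each $\gamma_n$ is a polynomial with finite coefficients. Insert $\tau=\tau_0+\tau_1\lambda+\cdots$. The coefficient of $\lambda^{n+1}$ is $\gamma_1'\tau_n$ plus terms involving only $\tau_0,\dots,\tau_{n-1}$. A unique formal series $\tau(\lambda)$ therefore cancels the zero-momentum mass correction at every loop order.

Like the one-loop cancellation in Ref. [3], this is a tuning. It costs nothing, however, because the action is stable for every real $\tau$ and Eq. (11) does not depend on $\tau$.

## Higher Dimensions

We now prove statement 5. Take any vertex of the form (6) with $\lambda>0$ whose massless amplitude is ghost free, and let $\nu=\deg D$.

The forward amplitude is rational and even in $s$, with nonnegative residues $R_n$. If it vanished at infinity, we would have $-\lambda=\sum_n2R_n/m_n^2\ge0$. So the forward numerator has degree at least $2\nu$ in $s$.

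Forward kinematics is realized by $b=0$ and complex $a,c$ with $a\cdot c=0$ and $a^2=-c^2=-s$. These conditions survive a common rescaling of $a$ and $c$. Thus $N$ has total degree at least $4\nu$ in the components of $(a,c)$ at $b=0$, and hence also at generic real $b$.

Now consider a chain of $\ell$ bubbles carrying total momentum $b$. Its integrand is a nonzero rational function of $d\ell$ variables, with the following degrees:

- Each inner vertex has degree at least $0$.
- Each of the two end vertices has degree at least $-4\nu$.
- The propagators have total degree $-4\ell$.

A rational function of degree $\delta$ is bounded below by a multiple of $|k|^\delta$ far out in some open cone. The chain therefore fails to converge absolutely once $(d-4)\ell\ge8\nu$. For $d>4$, a long enough chain always exists.

## Discussion

A negative quartic is not the price of ghost free, polynomially bounded finiteness. A stable theory with these properties exists in four dimensions, and four is the largest dimension allowed for rational vertices.

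Statements 1–3 extend to an $O(n)$ multiplet on multiplying $G$ by $\frac13(\delta_{ij}\delta_{kl}+\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk})$. This tensor has nonnegative eigenvalues in each channel. The interaction becomes a Gaussian average of $\frac13S_{\rm int}[e\cdot\phi]$ over flavor vectors $e$, so it stays nonnegative. Gauge interactions remain open.

Ghost freedom, here as in Ref. [3], concerns the on-shell two-to-two amplitude. We do not claim reflection positivity, or positivity at higher multiplicity, where infinite-spin towers are known to face further constraints [6].

Indeed, off-shell positivity already fails for Eq. (1). Give one incoming leg and the corresponding outgoing leg a squared mass $0<v<1$, and set $k=(1-v)/2$. The partial waves at $s=1$ are then positive multiples of

$$
Q_\ell\Big(1+\frac1{2k^2}\Big)+(-1)^\ell\,Q_\ell\Big(1+\frac{1-v^2}{2k^2}\Big),
$$

which is negative for odd $\ell$.

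Ref. [3] also checks that the one-loop self-energy of Eq. (1) has a discontinuity of the correct sign. We do not claim this for Eq. (10). It is a separate condition from ghost freedom: the two-mass model of Ref. [3] has $\Gamma_2(0)=\Gamma_2(\infty)=0$, so its discontinuity changes sign.

Finally, vacuum diagrams are excluded, as in Ref. [3], and they cancel from normalized correlators. Statement 4 needs weak coupling, in line with the one-loop warning of Ref. [7] that finiteness alone does not prevent strong coupling. We have not shown that the limiting measure is unique or that it has an infinite-volume limit. There is no conflict with the triviality of local $\phi^4$ theory [8], since the resonance masses are held fixed.

## Appendix A: Finiteness Proof

**The vertex bound.** Let $X\ge Y\ge Z$ be the ordered values of $\langle a\rangle,\langle b\rangle,\langle c\rangle$, and let $P=\min_i\langle p_i\rangle$. Each leg has the form $(\pm a\pm b\pm c)/2$. So $\max_i\langle p_i\rangle$ is comparable to $X$, and $X\lesssim P+Y$. Multiplying the last inequality by $\min(P,Y)$ gives

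$$
\frac1Y\le\frac{\min(P,Y)}Y\lesssim\frac PX\lesssim r.\tag{A1}
$$

Next, $B=a\wedge(b-c)$ and $B'=a\wedge(b+c)$, so both are $\lesssim XY$. One of them contains the softest leg and is also $\lesssim XP$. By Eq. (A1), that one is $\lesssim rXY$.

One of $B'+B=2a\wedge b$ and $B'-B=2a\wedge c$ contains the softest channel and is $\lesssim XZ$. The other bivector is therefore $\lesssim rXY+XZ\lesssim rXYZ$. Hence

$$
0\le H\le|B|^2|B'|^2\lesssim(XY)^4\min(1,r^4Z^2).
$$

We also have $T,U\lesssim(XY)^2$ and $|O|\lesssim X^8$. Since $Y^{-4}\lesssim r^4$, every term of the bracket in Eq. (10) is $\lesssim r^4Z^2(XY)^8$. The same holds for the other pairings. The denominator is at least $(XYZ)^8$, which proves Eq. (5).

**The diagram bound.** We use the multiscale form of Weinberg's theorem [9] due to Feldman, Magnen, Rivasseau and Sénéor [10], and give the argument in full.

Split the integration region by assigning each internal line a scale $j_e\ge0$, with $2^{j_e}\le\langle q_e\rangle<2^{j_e+1}$. Assign scale $0$ to the external legs. Let $\delta_v$ be the largest minus the smallest scale at the vertex $v$. A propagator is then $\lesssim4^{-j_e}$, and a vertex is $\lesssim\lambda16^{-\delta_v}$.

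For each $j\ge1$, let $\gamma$ run over the connected components of the set of lines with $j_e\ge j$. Say that $\gamma$ has $L$ loops and $I$ lines. Let $E$ count the legs at its vertices that do not belong to its lines, and let $V_\partial$ count the vertices with such a leg.

Choose a spanning tree by adding lines in order of decreasing scale, so that it restricts to a spanning tree of every $\gamma$. Use the remaining lines as loop momenta. Each ranges over a volume $\lesssim16^{j_e}$, and exactly $L$ of them lie in $\gamma$. The region therefore contributes at most

$$
(C\lambda)^V\prod_{j\ge1}\prod_\gamma2^{\Delta(\gamma)},\qquad
\Delta=4L-2I-4V_\partial=4-E-4V_\partial,\tag{A2}
$$

where $C$ is a constant.

The diagram is connected and has external legs, so $V_\partial\ge1$. Since $E$ is even, $E\ge2$, and so $\Delta\le-2V_\partial$. A vertex $v$ is a boundary vertex for exactly $\delta_v$ values of $j$. Thus Eq. (A2) is at most $(C\lambda)^V\prod_v4^{-\delta_v}$.

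To sum over scales, order the vertices so that the first has an external leg and each later one is adjacent to an earlier one. Every vertex then has at least one leg whose scale is already fixed. Summing over its other legs costs at most $\sum_{\delta\ge0}(2\delta+1)^34^{-\delta}<\infty$. This proves statement 3. The same proof applies to momentum sums on a torus.

## Appendix B: Unitarity Bounds

Write $m_n^2=2n-1$, $\xi=\cos^2\theta$ and $(\alpha_1,\dots,\alpha_4)=(\frac12,4,16,32)$. At $s=m_n^2$ on the massless shell,

$$
\sigma=\tfrac14m_n^4(3+\xi),\qquad
(m_j^2-t)(m_j^2-u)=\kappa_{nj}-\sigma,\qquad
\kappa_{nj}=m_n^4+m_n^2m_j^2+m_j^4.
$$

The product $\prod_{j\ne n}(m_j^2-m_n^2)$ has sign $(-1)^{n-1}$. The residue $R_n=\lim(m_n^2-s)A$ of Eq. (11) is therefore

$$
R_n=\frac{2g}{\prod_{j\ne n}|m_j^2-m_n^2|}\,\prod_{i\le n}(\sigma-\alpha_i)\prod_{j\le4-n}\Big(1+\frac{\alpha_{n+j}-\kappa_{nj}}{\kappa_{nj}-\sigma}\Big)\prod_{j>4-n}\frac1{\kappa_{nj}-\sigma}.\tag{B1}
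$$

Since $\kappa_{nj}>m_n^4$, each $1/(\kappa_{nj}-\sigma)$ is a geometric series in $\xi$ with positive coefficients and radius greater than one. The other factors have positive coefficients provided that $\alpha_n<\frac34m_n^4$ and $\kappa_{nj}<\alpha_{n+j}$. Both conditions hold:

| $n$ | $\alpha_n$ | $\frac34m_n^4$ | $\kappa_{nj}$ for $j\le4-n$ | $\alpha_{n+j}$ |
|---|---|---|---|---|
| 1 | 1/2 | 3/4 | 3, 13, 31 | 4, 16, 32 |
| 2 | 4 | 27/4 | 13, 27 | 16, 32 |
| 3 | 16 | 75/4 | 31 | 32 |
| 4 | 32 | 147/4 | none | none |

Every Taylor coefficient of $R_n$ in $\xi$ is thus strictly positive. Powers of $\cos\theta$ have nonnegative Legendre coefficients. So all even partial waves are positive, and the odd ones vanish.

Now let $\mu>0$ be small. On the massive shell the numerator still has degree at most four in $\xi$, so

$$
R_n=\rho_0+\sum_{j=1}^4\frac{\rho_j}{1-\xi/\xi_j},\qquad1<\xi_1<\dots<\xi_4,
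$$

with $\rho_j$ and $\xi_j$ continuous in $\mu$. At $\mu=0$ the nearest pole is not cancelled, because $\kappa_{n1}\in\{3,13,31,57\}$ is not one of the $\alpha_i$. Positivity of the coefficients then gives $\rho_1>0$.

This pole dominates all sufficiently high Taylor coefficients, uniformly for small $\mu$ and bounded $\tau$. The finitely many others stay positive by continuity. The high-energy degrees are unchanged, which completes statement 1.

## Appendix C: Removing the Cutoff

We use two standard tools of constructive field theory, a split into small and large fields and integration by parts [11]. Constants $C$ depend only on the torus, $\mu$ and $\tau$.

Let $\phi_j$ be the part of $\phi$ in the shell $2^j\le\langle p\rangle<2^{j+1}$, and keep only the shells $j\le j_{\max}$. Let $\mathbb E$ and $\mathbb E_0$ be the normalized expectations with weights $e^{-S}$ and $e^{-S_0}$. Define

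$$
S_0(\phi_j)=16^jh_j^2,\qquad\|\phi\|=\sup_jh_j.
$$

The $\ell^2$ norm $|\phi_j|_2$ of the Fourier coefficients is comparable to $2^jh_j$.

Each shell has at most $C16^j$ real modes. For $n$ real modes, $\mathbb E_0\,e^{\theta S_0}=(1-\theta)^{-n/2}$. By Markov's inequality, $\|\phi\|\le R$ has free probability at least $1/2$ once $R$ is large, uniformly in $j_{\max}$.

**Step 1: interactions between shells.** View $S_{\rm int}$ as a symmetric four-linear form, and let $f_i$ lie in shells $j_1\ge j_2\ge j_3\ge j_4$. Momentum conservation makes the form vanish unless $j_2\ge j_1-2$.

In Eq. (5), bound $Z^{-6}$ by $\langle a\rangle^{-6}+\langle b\rangle^{-6}+\langle c\rangle^{-6}$. In each term, apply Cauchy-Schwarz to the two pairs at fixed channel momentum. The remaining sum $\sum_a\langle a\rangle^{-6}$ converges, so

$$
|S_{\rm int}(f_1,\dots,f_4)|\le C\lambda\,16^{-(j_1-j_4)}\prod_i|f_i|_2\le C\lambda\,16^{j_4}\,2^{-(j_1-j_4)}\prod_i\|f_i\|.\tag{C1}
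$$

**Step 2: large fields.** For $J\ge1$, let $\mathcal E_J$ be the event that $h_J>R$ and $h_j\le R$ for all $j>J$. Let $\mathcal E_0$ be the event that $h_j\le R$ for all $j>0$. These events partition field space.

For given $J$, split $\phi=\phi_<+\phi_>$, where $\phi_<$ contains the shells $j\le J+2$. Write

$$
S_{\rm int}(\phi)=S_{\rm int}(\phi_<)+S_{\rm int}(\phi_>)+S_\times.
$$

A term of $S_\times$ has $j_1\ge J+3$ and $j_4\le J+2$, and hence $j_2>J$. So on $\mathcal E_J$ its two hardest fields obey $h\le R$. Summing Eq. (C1) over $j_1$ and $j_2$ gives

$$
|S_\times|\le C\lambda R^2\sum_{j_4\le J+2}\ \sum_{j_3\ge j_4}16^{j_4}2^{-(j_3-j_4)}h_{j_3}h_{j_4}
\le C\lambda R^2\big[S_0(\phi_<)+R^216^J\big].
$$

The last step uses $2h_{j_3}h_{j_4}\le h_{j_3}^2+h_{j_4}^2$, together with $h_{j_3}\le R$ for $j_3>J+2$. If all the $h_j$ are at most $R$, Eq. (C1) also gives $|S_{\rm int}(\phi_<)+S_\times|\le C\lambda R^416^J$.

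Take $R\ge1$ and $\lambda R^4$ small. Stability, in the form $S_{\rm int}(\phi_<)\ge0$, then yields the first of the two bounds

$$
\begin{aligned}
S_{\rm int}(\phi_<)+S_\times&\ge-\tfrac14S_0(\phi_<)-16^J&&\text{on }\mathcal E_J,\\
S_{\rm int}(\phi_<)+S_\times&\le16^J&&\text{if }\|\phi\|\le R.
\end{aligned}
$$

Now condition on any $\phi_>$ with $\|\phi_>\|\le R$. Use the first bound in the numerator of the conditional expectation. Restrict its denominator to $\|\phi_<\|\le R$ and use the second. For $J\ge1$ this gives

$$
\mathbb E\big[1_{\mathcal E_J}e^{S_0(\phi_<)/4}\big]
\le2e^{2\cdot16^J}\,\mathbb E_0\big[1_{h_J>R}\,e^{S_0(\phi_<)/2}\big]
\le2e^{(2-R^2/4)16^J}\,\mathbb E_0\,e^{3S_0(\phi_<)/4}.
$$

The last expectation is at most $e^{C16^J}$. Fix $R$ so large that the right side is at most $2e^{-16^J}$, and then fix the allowed range $0\le\lambda\le\lambda_0$. For $J=0$, the same argument without the indicator gives a constant.

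On $\mathcal E_J$ we have $\|\phi\|^2\le R^2+S_0(\phi_<)$. Summing over $J$,

$$
\mathbb E\,e^{\|\phi\|^2/4}\le C\qquad\text{uniformly in }j_{\max}\text{ and }0\le\lambda\le\lambda_0.\tag{C2}
$$

The laws of the Fourier modes are therefore tight, and all their moments are uniformly integrable. A subsequence converges, with all moments, to a probability measure. By Fatou's lemma the limit also obeys Eq. (C2), so it is supported on distributions.

**Step 3: the perturbation series.** Define a symmetric trilinear map $\mathcal T$ by

$$
\lambda\mathcal T(\phi,\phi,\phi)=(-\partial^2+\mu^2)^{-1}\,\frac{\delta S_{\rm int}}{\delta\phi},
$$

projected onto the retained shells. Take inputs $f_i$ in shells $j_1,j_2,j_3$ and the output in shell $j$, and let $\delta$ be the spread of these four indices. By duality, the first inequality in Eq. (C1) bounds the $\ell^2$ norm of the output by

$$
C\,4^{-j}16^{-\delta}\,2^{j_1+j_2+j_3}\prod_i\|f_i\|\le C\,2^j2^{-\delta}\prod_i\|f_i\|.
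$$

Summing over the input shells gives $\|\mathcal T(f_1,f_2,f_3)\|\le C\prod_i\|f_i\|$, uniformly in the cutoff.

For any multilinear form $\mathcal M$, integration by parts in the first argument gives

$$
\mathbb E\,\mathcal M(\phi,\dots,\phi)=\sum_{i\ge2}\mathbb E\,\mathcal M(\psi,\phi,\dots,\underset{i}{\psi},\dots,\phi)-\lambda\,\mathbb E\,\mathcal M\big(\mathcal T(\phi,\phi,\phi),\phi,\dots,\phi\big),
$$

where $\psi$ is an independent free field that is also averaged over.

Start from a product of Fourier modes and iterate, with a new $\psi$ each time. Stop a term when it contains no $\phi$ or has reached order $\lambda^n$. Each step either removes two factors of $\phi$ or raises the order, so only finitely many terms arise.

The terms of order below $\lambda^n$ are the usual Feynman diagrams without vacuum components. Each remaining term is at most a constant times $\lambda^n$ times a product of moments of $\|\phi\|$ and $\|\psi\|$. By Eq. (C2), the remainder is $O(\lambda^n)$ uniformly in the cutoff.

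The diagrams converge as $j_{\max}\to\infty$, by App. A and dominated convergence. Perturbation theory is therefore asymptotic to every limiting measure. In particular, the connected four-point function of the zero mode is

$$
-\frac{\lambda}{\mu^8\,{\rm Vol}^3}+O(\lambda^2),
$$

which is nonzero for small $\lambda>0$. The limit is not Gaussian, and statement 4 follows.
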